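\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}
\newcommand{\awfs}{\textsc{awfs}\xspace}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\two}{\mathbf 2}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\Cell}{\mathbb C\mathbf{ell}}
\newcommand{\LR}{(\mathsf L,\mathsf R)}
\newcommand{\Sq}[1]{\mathbb S\mathbf q(#1)}
\newcommand{\Alg}[1]{\mathsf{#1}\text-\mathbf{Alg}}
\newcommand{\DAlg}{\mathsf R\text-\mathbb A\mathbf{lg}}
\newcommand{\DCoalg}{\mathsf L\text-\mathbb C\mathbf{oalg}}
\newcommand{\Drl}[1]{{#1}^{\pitchfork\mskip-9.2mu\pitchfork}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\rk}{rk}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
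\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Cofibrant generation over an arbitrary base]{Algebraic weak factorisation systems:\\ cofibrant generation over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Garner proved that an algebraic weak factorisation system (\awfs) on a locally presentable category is cofibrantly generated by a small double category just when it is accessible. We remove the hypothesis on the base: on any locally small category, the \awfs so generated are those whose monad can be presented by a set of operations and equations. No condition on the underlying functorial factorisation can serve instead. Over an accessible base our condition reduces to accessibility, and we find the optimal size of the generators. Applying the theorem to opposite categories, we decide which \awfs generated by sets of monomorphisms of presheaves are also fibrantly generated. The one for Kan fibrations is; for others, the answer depends on measurable cardinals.
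\end{abstract}
\maketitle

\section{Introduction}

An \emph{algebraic weak factorisation system}~\cite{GT,Gar} on a category $\C$ is a functorial factorisation whose two halves underlie a comonad $\mathsf L$ and a monad $\mathsf R$ on the arrow category $\C^\two$, related by a distributive law. Its right maps, the $\mathsf R$-algebras, are typically specified as maps with chosen liftings against some generators. In the form given to this idea by Bourke and Garner, the generators make up a small double category, so that the liftings may be required to respect both squares and composition. Their theorem~\cite[Theorem~25]{BG1} says that, when $\C$ is locally presentable, the \awfs generated in this way are exactly the accessible ones.

One half of that theorem, the construction of an \awfs from its generators, has since been extended. Bourke~\cite[Proposition~13]{Bou} reduced it to the existence of free algebras. Van den Berg, Bourke and Seip~\cite{BBS} carried it out in cocomplete categories, under size conditions which allow for topological spaces; see also~\cite{vdB}. The other half is the problem of \emph{recognising} when a given \awfs has a small double category of generators. To our knowledge this has been treated only over a locally presentable base, as have its analogues for underlying weak factorisation systems, due to Rosick\'y~\cite{Ros} and Henry~\cite[Theorem~B.5]{Hen}.

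Our first main result, Theorem~\ref{thm:main}, solves the recognition problem in general:
\begin{quote}
\emph{An \awfs on a locally small category is cofibrantly generated by a small double category if and only if its monad has a small presentation by operations and equations.}
\end{quote}
No limits, colimits or generating objects are assumed. The operations and equations may be of any shape, and need bear no relation to lifting problems or to the composition of algebras. The condition also has a form which involves no choice of presentation: $\mathsf R$ must have the same algebras as its restriction to some small subcategory of $\C^\two$.

It is natural to hope for a criterion which, like accessibility, refers only to the functorial factorisation. There is none. We show that the Bourke--Garner theorem, read literally, holds for a cocomplete $\C$ only if $\C$ is locally presentable. We then exhibit two \awfs on the category of complete lattices which have the same factorisation, and even the same comonad, but of which just one is cofibrantly generated.

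Our second main result, Theorem~\ref{thm:rank}, concerns an accessible base, which need not be cocomplete. Here cofibrant generation is again equivalent to accessibility, and we can say how large the generators must be, a matter left unspecified in~\cite{BG1}. A $\lambda$-accessible \awfs on a $\lambda$-accessible category is generated by maps between $\lambda^+$-presentable objects, and this is optimal for every regular $\lambda$. The bound drops to $\lambda$ if the base has colimits of $\kappa$-chains for some $\kappa<\lambda$. The tool here is a chain argument of Ulmer, revived by Positselski~\cite{Pos}; in the locally presentable case with $\lambda$ uncountable, the bound is what one would expect from combining their work with~\cite{BG1}.

Since Theorem~\ref{thm:main} asks nothing of $\C$, it applies to $\C^{\mathrm{op}}$, and so characterises \emph{fibrant} generation too. This is out of reach of the earlier theorem, because the opposite of a locally presentable category is locally presentable only when it is a preorder. (For fibrant generation of ordinary weak factorisation systems, see~\cite{CR}.) Our third main result, Theorem~\ref{thm:fibrant}, considers the \awfs generated by a set of non-invertible monomorphisms $A_j\subset B_j$ of presheaves. It is fibrantly generated by a small double category if and only if either each $B_j$ is generated by its elements outside $A_j$, or the measurable cardinals are bounded. In particular, the \awfs for Kan fibrations is fibrantly generated, with no set-theoretic hypothesis.

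The paper is arranged as follows. Section~\ref{sec:rev} recalls what we need from~\cite{BG1}. Section~\ref{sec:main} proves the general characterisation, and Section~\ref{sec:inad} shows that it cannot be replaced by a condition on factorisations. Section~\ref{sec:rank} treats accessible categories, and Section~\ref{sec:fib} fibrant generation.

\section{Revision of cofibrant generation}\label{sec:rev}

All categories are locally small, and sets and cardinals are small. For accessible categories we refer to~\cite{AR}.

\subsection{Algebras and coalgebras}
Let $\LR$ be an \awfs on $\C$. It factorises $f$ as $Rf\cdot Lf$ through an object $Ef$. The counit and unit are the squares
\[
\epsilon_f=(1,Rf)\colon Lf\to f,\qquad \eta_f=(Lf,1)\colon f\to Rf,
\]
and the comultiplication and multiplication have non-identity components $\Delta_f\colon Ef\to ELf$ and $\mu_f\colon ERf\to Ef$. A coalgebra is a pair $(f,s)$ with $s\colon\cod f\to Ef$, and an algebra is a pair $(g,p)$ with $p\colon Eg\to\dom g$. A square $x\colon f\to g$ from a coalgebra to an algebra has the canonical filler
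\[
\Phi_{f,g}(x)=p\cdot E(x)\cdot s,
\]
which is natural in maps of coalgebras and of algebras. The maps $Lf$ and $Rf$ always carry their cofree and free structures.

Coalgebras compose, and are the vertical arrows of a double category $\DCoalg$ over the double category $\Sq\C$ of commutative squares. Likewise the algebras form $\DAlg$. By~\cite[\S2.8]{BG1}, we have a map of coalgebras
\begin{equation}\label{eq:mu}
(1,\mu_f)\colon LRf\cdot Lf\to Lf.
\end{equation}
For a set $S$ of objects of $\C$, we write $\DCoalg_S$ for the full sub-double category of $\DCoalg$ on $S$. It is small.

\subsection{Lifting operations}
Let $U\colon\mathbb J\to\Sq\C$ be a double functor. A \emph{$\mathbb J$-lifting operation} on $g$ gives a filler $\varphi_j(u,v)$ for each vertical arrow $j$ and each square $(u,v)\colon Uj\to g$. The fillers must be natural in squares of $\mathbb J$ and satisfy
\begin{equation}\label{eq:vert}
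\varphi_{j\cdot i}(u,v)=\varphi_j(\varphi_i(u,v\cdot Uj),v).
\end{equation}
Maps with such an operation, and squares preserving the fillers, are the vertical arrows and squares of a double category $\Drl{\mathbb J}$. An \awfs is \emph{cofibrantly generated} by $\mathbb J$ if $\DAlg\cong\Drl{\mathbb J}$ over $\Sq\C$. Generation by a set of maps is a special case. Dually, an \awfs is \emph{fibrantly generated} if its opposite on $\C^{\mathrm{op}}$ is cofibrantly generated.

We shall use two results of Bourke and Garner.
\begin{enumerate}[(A)]
\item \cite[Proposition~20]{BG1} The canonical fillers give an isomorphism $\DAlg\cong\Drl{(\DCoalg)}$.
\item \cite[Theorem~6, dualised]{BG1} Let $\mathbb A\to\Sq\C$ be the identity on objects and horizontal arrows, and strictly comonadic on vertical arrows and squares. If $(1,f)\colon 1_{\dom f}\to f$ is a square of $\mathbb A$ for each vertical $f$, then $\mathbb A\cong\DCoalg$ for an \awfs on $\C$.
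\end{enumerate}

\section{A characterisation of cofibrantly generated awfs}\label{sec:main}

\subsection{Small presentations}
We use operations in the style of Linton~\cite{Lin}; see also~\cite{BG3,Ros2}. A \emph{signature} on a category $\K$ is a set of symbols $\sigma$, each with an \emph{arity} $a_\sigma\in\K$ and a \emph{coarity} $b_\sigma\in\K$. A \emph{structure} on $X\in\K$ is a family of functions
\[
\sigma_X\colon\K(a_\sigma,X)\to\K(b_\sigma,X),
\]
and a homomorphism is a map of $\K$ commuting with them. A \emph{term} is a formal composite of symbols and of precompositions with maps of $\K$. It denotes a function $\K(a,X)\to\K(b,X)$, and we call $a$ its arity. An \emph{equation} is a parallel pair of terms.

A category over $\K$ has a \emph{small presentation} if it is isomorphic over $\K$ to the category of structures for some signature satisfying some set of equations. A monad has a small presentation if its category of algebras does.

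\subsection{Relative algebras}
Let $\mathsf T$ be a monad on $\K$ and $\A\subseteq\K$ a small full subcategory, not necessarily dense. For $t\colon b\to Ta$, write $t^*=\mu_a\cdot Tt$. An \emph{$\A$-algebra} structure on $X$ assigns to each $x\colon a\to X$ with $a\in\A$ a map $x^\sharp\colon Ta\to X$, in such a way that
\begin{equation}\label{eq:rel}
x^\sharp\cdot\eta_a=x\qquad\text{and}\qquad (x^\sharp\cdot t)^\sharp=x^\sharp\cdot t^*
\end{equation}
for all $t\colon b\to Ta$ with $b\in\A$. A map of $\A$-algebras is an $h$ with $(hx)^\sharp=hx^\sharp$. These are the algebras for the relative monad $\mathsf T|_\A$ in the sense of~\cite{ACU}. Taking $t=\eta_a\cdot y$ gives $(xy)^\sharp=x^\sharp\cdot Ty$ for $y$ in $\A$.

Each $\mathsf T$-algebra $(X,p)$ restricts to an $\A$-algebra, with $x^\sharp=p\cdot Tx$. We say that $\mathsf T$ is \emph{determined by $\A$} if this restriction is an isomorphism of categories. The second axiom in~\eqref{eq:rel} says that $x^\sharp$ is a map of $\A$-algebras. Thus \emph{every $x\colon a\to X$ factors through a map of $\A$-algebras whose domain is a genuine $\mathsf T$-algebra}. We use this in each of the next two proofs.

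\begin{Lemma}\label{lem:pres}
A monad $\mathsf T$ is determined by $\A$ if and only if it has a small presentation whose symbols and equations have arities in $\A$. In this case it is determined by every small full subcategory containing $\A$.
\end{Lemma}
\begin{proof}
The definition of $\A$-algebra is itself such a presentation, which gives one direction. For the other, identify $\mathsf T$-algebras with the models of the given presentation. For each symbol $\sigma$, let $t_\sigma\colon b_\sigma\to Ta_\sigma$ be the value of $\sigma$ in the free algebra $Ta_\sigma$ at the unit. In any $\mathsf T$-algebra $x^\sharp$ is a homomorphism, so that
\begin{equation}\label{eq:op}
\sigma_X(x)=x^\sharp\cdot t_\sigma.
\end{equation}

Given an $\A$-algebra $X$, use~\eqref{eq:op} to define a structure $PX$ on it. Each $x^\sharp\colon Ta\to PX$ is a homomorphism, since
\[
\sigma_X(x^\sharp t)=(x^\sharp t)^\sharp t_\sigma=x^\sharp t^*t_\sigma=x^\sharp\sigma_{Ta}(t).
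\]
An equation of arity $a$ holds in $Ta$ at $\eta_a$, and therefore in $PX$ at $x=x^\sharp\eta_a$. So $PX$ is a $\mathsf T$-algebra. Moreover $x^\sharp$ is the unique algebra map extending $x$, whence $PX$ restricts to $X$. By~\eqref{eq:op}, $P$ is a functor, and sends the restriction of a $\mathsf T$-algebra to that algebra. It is thus inverse to restriction. The last assertion follows from the first.
\end{proof}

\subsection{Relative algebras from liftings}
Fix an \awfs $\LR$ on $\C$. Call a set $S$ of objects \emph{closed} if $Ef\in S$ whenever the domain and codomain of $f$ lie in $S$. Any set of objects can be enlarged to a closed one in countably many steps. Write $S^\two\subseteq\C^\two$ for the full subcategory of arrows between objects of $S$. If $S$ is closed, then $S^\two$ is stable under $L$ and $R$.

The key step is the following relative form of (A). Its central calculation adapts the one in~\cite[Lemma~1]{BG1}.

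\begin{Prop}\label{prop:key}
If $S$ is closed, then the category of maps with a $\DCoalg_S$-lifting operation is isomorphic over $\C^\two$ to the category of $S^\two$-algebras for $\mathsf R$. The isomorphism commutes with the restriction functors from $\Alg R$.
\end{Prop}
\begin{proof}
Let $g$ be an $S^\two$-algebra. For $x=(u,v)\colon f\to g$ with $f\in S^\two$, the square $x^\sharp$ has the form $(x^\flat,v)$, where $x^\flat\colon Ef\to\dom g$ satisfies $x^\flat\cdot Lf=u$ and $g\cdot x^\flat=v\cdot Rf$. If $(f,s)$ is a coalgebra, put
\begin{equation}\label{eq:tolift}
\varphi_{(f,s)}(x)=x^\flat\cdot s.
\end{equation}
This is a filler for $x$, and is natural in coalgebra maps because $(xy)^\flat=x^\flat\cdot E(y)$. It is preserved by maps of $S^\two$-algebras, and equals $\Phi$ when $g$ is an $\mathsf R$-algebra.

To check~\eqref{eq:vert} at a square $x\colon j\cdot i\to g$, write $x=x^\sharp\cdot\eta$. The equation holds at $\eta\colon j\cdot i\to R(j\cdot i)$, whose codomain is an $\mathsf R$-algebra, and $x^\sharp$ preserves both of its sides. So $\varphi$ is a lifting operation.

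Conversely, let $\varphi$ be a $\DCoalg_S$-lifting operation on $g$. For $x=(u,v)\colon f\to g$ with $f\in S^\two$, put
\begin{equation}\label{eq:toalg}
x^\flat=\varphi_{Lf}(x\cdot\epsilon_f)=\varphi_{Lf}(u,v\cdot Rf),\qquad x^\sharp=(x^\flat,v).
\end{equation}
Then $x^\sharp\colon Rf\to g$ is a square with $x^\sharp\eta_f=x$. We claim that it preserves fillers: that is,
\[
x^\flat\cdot\Phi_{j,Rf}(y)=\varphi_j(x^\sharp y)
\]
for each $j$ in $\DCoalg_S$ and $y\colon j\to Rf$. Any such $y$ is a coalgebra map $j\to LRf$ followed by $\epsilon_{Rf}$, and $LRf$ lies in $\DCoalg_S$. By naturality we may therefore take $j=LRf$ and $y=\epsilon_{Rf}$, in which case $\Phi_{j,Rf}(y)=\mu_f$. Using naturality in~\eqref{eq:mu}, and then~\eqref{eq:vert}, we find
\begin{align*}
x^\flat\cdot\mu_f&=\varphi_{LRf\cdot Lf}(u,v\cdot RRf)\\
&=\varphi_{LRf}(\varphi_{Lf}(u,v\cdot Rf),v\cdot RRf)=\varphi_{LRf}(x^\sharp\cdot\epsilon_{Rf}),
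\end{align*}
which proves the claim. For $t\colon b\to Rf$ with $b\in S^\two$ it follows that
\[
(x^\sharp t)^\flat=\varphi_{Lb}(x^\sharp t\epsilon_b)=x^\flat\cdot\Phi_{Lb,Rf}(t\epsilon_b)=x^\flat\cdot\mu_f\cdot E(t).
\]
This is the second axiom in~\eqref{eq:rel}. Squares preserving fillers clearly preserve~\eqref{eq:toalg}.

Finally, the two constructions are inverse. Starting from $\varphi$, we have $\varphi_{Lf}(x\epsilon_f)\cdot s=\varphi_{(f,s)}(x)$, since $(1,s)\colon f\to Lf$ is a coalgebra map and a section of $\epsilon_f$. Starting from an $S^\two$-algebra, we have $(x\epsilon_f)^\flat\cdot\Delta_f=x^\flat\cdot E(\epsilon_f)\cdot\Delta_f=x^\flat$.
\end{proof}

\subsection{The characterisation}
\begin{Thm}\label{thm:main}
For an \awfs $\LR$ on any locally small category $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\LR$ is cofibrantly generated by a small double category;
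\item the monad $\mathsf R$ has a small presentation;
\item $\mathsf R$ is determined by a small full subcategory of $\C^\two$;
\item there is a set $S_0$ of objects such that $\DCoalg_S$ cofibrantly generates $\LR$ for every closed set $S\supseteq S_0$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (i) $\Rightarrow$ (ii), we present the category of maps with a $\mathbb J$-lifting operation. We omit $U$ from the notation, and identify $\C(B,\dom g)$ with $\C^\two(1_B,g)$. For each vertical $j\colon A\to B$, take a symbol $\varphi_j$ of arity $j$ and coarity $1_B$. It gives fillers just when $\varphi_j(x)\cdot(j,1)=x$, and its naturality in a square of $\mathbb J$ is also an equation.

For vertical arrows $i\colon A\to B$ and $j\colon B\to C$, take a further symbol $\psi_{j,i}$ of arity $j\cdot i$ and coarity $j$, subject to
\[
\psi_{j,i}(x)\cdot(i,1_C)=x\qquad\text{and}\qquad\psi_{j,i}(x)\cdot(1_B,j)=\varphi_i(x\cdot(1_A,j)).
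\]
These say precisely that $\psi_{j,i}(u,v)=(\varphi_i(u,vj),v)$, so the new symbols change neither the models nor their homomorphisms. Now~\eqref{eq:vert} is the equation $\varphi_{j\cdot i}=\varphi_j\psi_{j,i}$.

Lemma~\ref{lem:pres} gives (ii) $\Leftrightarrow$ (iii). For (iii) $\Rightarrow$ (iv), let $S_0$ consist of the domains and codomains of the arrows in the given subcategory, and let $S\supseteq S_0$ be closed. By Lemma~\ref{lem:pres}, $\mathsf R$ is determined by $S^\two$. So by Proposition~\ref{prop:key}, the double functor $\DAlg\to\Drl{(\DCoalg_S)}$ given by canonical fillers is invertible on vertical arrows and squares. As it is the identity on objects and horizontal arrows, it is an isomorphism. Finally, (iv) $\Rightarrow$ (i) since closed sets containing $S_0$ exist.
\end{proof}

\section{Inadequacy of conditions on the factorisation}\label{sec:inad}

\subsection{Accessibility}
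Call an \awfs \emph{$\lambda$-accessible} if $E$, or equivalently $L$ or $R$, preserves $\lambda$-filtered colimits. Call it \emph{accessible} if this holds for some regular $\lambda$.

\begin{Prop}\label{prop:lp}
A cocomplete category $\C$ is locally presentable if and only if the accessible \awfs on $\C$ are exactly those cofibrantly generated by a small double category.
\end{Prop}
\begin{proof}
One direction is~\cite[Theorem~25]{BG1}. For the other, it suffices by~\cite[Theorem~1.20]{AR} to show that $\C$ has a dense set of objects and that every object is presentable.

The \awfs for split epis~\cite[\S4.1]{BG1} has $Ef=\dom f+\cod f$, and so is accessible. By hypothesis and Theorem~\ref{thm:main}, its monad is determined by some $S^\two$. Given $X\in\C$, let $X'$ be the colimit of the canonical diagram of all $v\colon B\to X$ with $B\in S$. Write $\iota_v$ for its injections and $g\colon X'\to X$ for the comparison map. The formula $(u,v)^\flat=[u,\iota_v]$ makes $g$ an $S^\two$-algebra, because $\iota_{vk}=\iota_vk$. So $g$ has a section $\sigma$ with $(u,v)^\flat=[u,\sigma v]$. Taking the square $(\iota_v,v)\colon 1_B\to g$ gives $\sigma v=\iota_v$, whence $\sigma g=1$. Thus $g$ is invertible and $S$ is dense.

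For any object $B$, the free map with liftings against $0\to B$ on $f$ has domain $\dom f+\C(B,\cod f)\cdot B$. So $0\to B$ generates an \awfs by~\cite[Proposition~13]{Bou}, and by hypothesis $X\mapsto\C(B,X)\cdot B$ preserves $\lambda$-filtered colimits for some $\lambda$. For such a colimit $X=\colim X_i$, the comparison $\theta\colon\colim\C(B,X_i)\to\C(B,X)$ therefore induces a bijection $\C(B,Y)^\theta$ for every $Y$. If some $\C(B,Y)$ has two distinct elements, then $\theta$ is bijective. Otherwise $\theta$ is either bijective or the map $\emptyset\to1$. The latter would make every $\C(B,Y)$ a singleton, contradicting the emptiness of $\C(B,X_i)$. So $B$ is $\lambda$-presentable.
\end{proof}

The category of topological spaces has no dense set of objects, and has objects which are not presentable. The proof thus shows that accessibility is there neither sufficient nor necessary for cofibrant generation.

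\subsection{Two awfs with the same comonad}
Let $\Sup$ be the category of complete lattices and join-preserving maps. It is complete and cocomplete, and its products $\oplus$ are also coproducts.

\begin{Prop}\label{prop:sup}
There are two \awfs on $\Sup$ with the same functorial factorisation and the same comonad, exactly one of which is cofibrantly generated by a small double category.
\end{Prop}
\begin{proof}
A monad $(T,\eta,\mu)$ on a category with binary products gives an \awfs, dual to the $\mathsf P$-split epi \awfs of~\cite{BG2}. It factorises $f\colon A\to B$ as
\[
A\xrightarrow{\langle\eta,f\rangle}TA\times B\xrightarrow{\pi_2}B,
\]
with $\Delta_f=\langle\pi_1,1\rangle$ and $\mu_f=(\mu\cdot T\pi_1)\times1$. The factorisation and comonad depend only on $(T,\eta)$. We take $TA=\bigoplus_{m\in M}A$, where $M=\{1,e\}$ is a monoid with either $e^2=1$ or $e^2=e$. In both cases, an $\mathsf R$-algebra structure on $f$ amounts to join-preserving maps $\sigma\colon B\to A$ and $\rho_m\colon A\to A$ satisfying
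\begin{equation}\label{eq:sup}
f\sigma=1,\quad f\rho_m=0,\quad\rho_m\sigma=0,\quad\rho_1\vee\sigma f=1,\quad\rho_m\rho_n=\rho_{mn}.
\end{equation}

Let $e^2=1$, and suppose that $\sigma$ and the $\rho_m$ satisfy~\eqref{eq:sup} but are only known to preserve finite joins. Then $\langle\rho_1,f\rangle\colon A\to\rho_1(A)\times B$ is an order-isomorphism, with inverse $(a,b)\mapsto a\vee\sigma b$. So $\sigma$ and $\rho_1$ preserve all joins. So too does $\rho_e=\rho_e\rho_1$, since it restricts to an order-automorphism of $\rho_1(A)$. Algebras are therefore defined by finitary operations and equations on the elements of $A$ and $B$.

These elements are the maps into $f$ from $1_P$ and from $0\to P$, where $P$ is the two-element lattice. Tuples of elements are maps out of coproducts of these, and a tuple of terms can be named by an auxiliary symbol with prescribed components. So $\mathsf R$ has a small presentation, and Theorem~\ref{thm:main} applies.

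Now let $e^2=e$, and let $S$ be any set of lattices containing $0$ and $P$. Choose an infinite regular $\theta$ exceeding their cardinalities, and let $A$ be the ordinal $\theta+1$. Define an idempotent $r\colon A\to A$ by $r(\theta)=\theta$ and $r(\alpha)=0$ for $\alpha<\theta$. It preserves joins of fewer than $\theta$ elements, but not all joins.

Each square $x$ from an object of $S^\two$ to $A\to0$ factors through $A'\to0$, where $A'\subset A$ is closed under joins, contains $\theta$, and has fewer than $\theta$ elements. The map $A'\to0$ is an $\mathsf R$-algebra with $\sigma=0$, $\rho_1=1$ and $\rho_e=r$. We use it to define $x^\sharp$, which does not depend on the choice of $A'$. This makes $A\to0$ an $S^\two$-algebra, as the axioms at $x$ hold in $A'$. If it came from an $\mathsf R$-algebra, then testing on $P\to0$ would give $\rho_e=r$, which is not a map of $\Sup$. So condition (iii) of Theorem~\ref{thm:main} fails, by Lemma~\ref{lem:pres}.
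\end{proof}

\section{Accessible awfs and their rank}\label{sec:rank}

A $\lambda$-accessible monad on a $\lambda$-accessible category is determined by the $\lambda$-presentable objects. Indeed, the maps $x^\sharp$ assemble into one $TX=\colim Ta\to X$, and associativity may be tested on the jointly epic family $Tb\to TTa\to TTX$. So Theorem~\ref{thm:main} already supplies generators for any accessible \awfs on an accessible category. However, passing to a closed set loses control of their size, and for the optimal bound we need another argument.

\subsection{Approximating coalgebras}
In this subsection, $\LR$ is a $\lambda$-accessible \awfs on a $\lambda$-accessible category $\C$ with colimits of $\kappa$-chains, where $\kappa<\lambda$ is infinite and regular. Let $\K_n$ be the category of strings of $n$ composable arrows of $\C$. It is $\lambda$-accessible, and its $\lambda$-presentable objects are the strings of $\lambda$-presentable objects~\cite{Pos}; we call these strings \emph{short}. Let $\D_n$ be the category of strings of $n$ composable coalgebras, and call its objects short when their underlying strings are.

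The following is Ulmer's argument, as in~\cite[\S\S3--4]{Pos}. We give the proof because $L$ need not preserve colimits of $\kappa$-chains.

\begin{Lemma}\label{lem:ulmer}
For each $X\in\D_n$, the category of short objects of $\D_n$ over $X$ is $\lambda$-filtered, and $X$ is the colimit in $\K_n$ of the resulting diagram.
\end{Lemma}
\begin{proof}
Let $G$ be the comonad on $(\C^\two)^n$ which applies $\mathsf L$ in each component. Viewing strings as $n$-tuples of arrows, an object of $\D_n$ is a string $X$ with a $G$-coalgebra structure $\xi\colon X\to GX$. Write $X$ as a $\lambda$-directed colimit in $\K_n$ of short strings, with injections $x_i\colon X_i\to X$. For each $i$ choose $i'\geq i$ and $\sigma_i\colon X_i\to GX_{i'}$ with $G(x_{i'})\sigma_i=\xi x_i$.

Suppose we are given an index $i_0$ and fewer than $\lambda$ maps $y_r\colon Y_r\to X_{i_0}$, where each $(Y_r,\xi_r)$ is a short object of $\D_n$ and each $x_{i_0}y_r$ is a map of $\D_n$. We claim that $x_{i_0}$ factors through a short $Y\in\D_n$ in such a way that $Y\to X$ and all the composites $Y_r\to Y$ are maps of $\D_n$.

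Construct a chain of indices $(i_\alpha)_{\alpha<\kappa}$, taking upper bounds at limit stages. Given $i=i_\alpha$, choose $i_{\alpha+1}\geq i''$ so that each of the following pairs of maps becomes equal at stage $i_{\alpha+1}$:
\begin{enumerate}[(a)]
\item $\sigma_k$ and the restriction of $\sigma_i$ to $X_k$, for $k=i_\beta$ or $i_\beta'$ with $\beta<\alpha$;
\item $\epsilon\sigma_i$ and the identity of $X_i$;
\item $\Delta\sigma_i$ and $G(\sigma_{i'})\sigma_i$;
\item if $\alpha=0$, the maps $\sigma_iy_r$ and $G(y_r)\xi_r$.
\end{enumerate}
This is possible since there are fewer than $\lambda$ pairs, their domains are $\lambda$-presentable, and each becomes equal in the $\lambda$-directed colimit $X$, $GX$ or $GGX$.

Let $Y=\colim_{\alpha<\kappa}X_{i_\alpha}$, which is short as $\kappa<\lambda$. By (a), there is a map $Y\to GY$ whose restrictions to $X_{i_\alpha}$ and $X_{i_\alpha'}$ are induced by the corresponding $\sigma$'s. It is a coalgebra structure by (b) and (c). The map $Y\to X$ preserves it by the choice of the $\sigma_i$, and the maps $Y_r\to Y$ do so by (d). This proves the claim.

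A diagram of size less than $\lambda$ of short objects of $\D_n$ over $X$ has a cocone in $\K_n/X$ with vertex some $X_{i_0}$. The claim turns this into a cocone in $\D_n/X$, which proves filteredness. The claim also shows that each short string over $X$ maps to a short object $Y$ of $\D_n/X$, and that two such maps into $Y$ are equalised by a map from $Y$ to another short object of $\D_n/X$. Our diagram is therefore final in the canonical diagram of short strings over $X$, and has colimit $X$.
\end{proof}

\subsection{The optimal bound}
We write $\DCoalg_\lambda$ for $\DCoalg_S$ when $S$ is a set of representatives of the $\lambda$-presentable objects.

\begin{Thm}\label{thm:rank}
An \awfs $\LR$ on an accessible category $\C$ is cofibrantly generated by a small double category if and only if it is accessible. More precisely, let $\C$ be $\lambda$-accessible.
\begin{enumerate}[(a)]
\item If $\LR$ is generated by a small double category whose objects lie over $\lambda$-presentable ones, then it is $\lambda$-accessible.
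\item If $\LR$ is $\lambda$-accessible, and $\C$ has colimits of $\kappa$-chains for some infinite regular $\kappa<\lambda$, then it is generated by $\DCoalg_\lambda$.
\item If $\LR$ is $\lambda$-accessible, then it is generated by $\DCoalg_{\lambda^+}$.
\end{enumerate}
\end{Thm}
\begin{proof}
For (a), each generator $Uj$ is $\lambda$-presentable in $\C^\two$. Given a $\lambda$-filtered diagram of algebras, a square from $Uj$ into its colimit in $\C^\two$ factors, essentially uniquely, through some stage, where it can be filled. This gives the unique lifting operation on the colimit which the injections preserve. So $\Alg R\to\C^\two$ creates $\lambda$-filtered colimits, and $R$ preserves them.

For (b), it suffices by (A) to show that the restriction $\Drl{(\DCoalg)}\to\Drl{(\DCoalg_\lambda)}$ is invertible. Let $\varphi$ be a $\DCoalg_\lambda$-lifting operation on $g$, let $f$ be any coalgebra, and let $x\colon f\to g$. By Lemma~\ref{lem:ulmer} with $n=1$, there is a unique $\varphi_f(x)$ such that
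\[
\varphi_f(x)\cdot\cod y=\varphi_j(xy)
\]
for every coalgebra map $y\colon j\to f$ with $j$ in $\DCoalg_\lambda$. Any natural extension of $\varphi$ must be given by this formula. Since the maps $y$ are jointly epic in each component, $\varphi_f(x)$ is a filler, is natural in $f$, and is preserved by any square preserving $\varphi$.

It remains to check~\eqref{eq:vert} for a composable pair $(i,j)$ of coalgebras. By naturality, its two sides agree after precomposition with $\cod j_0\to\cod j$, for any map $(i_0,j_0)\to(i,j)$ of $\D_2$ with short domain. These maps are jointly epic by Lemma~\ref{lem:ulmer} with $n=2$.

For (c), $\C$ is $\lambda^+$-accessible~\cite[2.11 and~2.13]{AR} and has colimits of $\lambda$-chains, so (b) applies with $\lambda^+$ in place of $\lambda$. The first assertion follows from (a) and (c), as $\C$ is $\lambda$-accessible for arbitrarily large $\lambda$ and all its objects are presentable.
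\end{proof}

Thus, on a locally $\lambda$-presentable category with $\lambda$ uncountable, the $\lambda$-accessible \awfs are exactly those generated by double categories of maps between $\lambda$-presentable objects. The next example shows that this fails for $\lambda=\aleph_0$, and that (c) is optimal for every $\lambda$.

\begin{Ex}
Let $P$ be a non-trivial dense linear order with least element $0$, in which $\{y:y<x\}$ is $\lambda$-directed for each $x>0$. The non-negative part of a $\lambda$-saturated ordered field will do, or that of $\mathbb Q$ if $\lambda=\aleph_0$. Let $\C$ be the poset of $\lambda$-directed down-sets of $P$. It is $\lambda$-accessible, with the principal down-sets as $\lambda$-presentable objects. If $\lambda=\aleph_0$ it is also complete, and so locally finitely presentable.

Put $QI=\{0\}\cup\{y:y<x\text{ for some }x\in I\}$. This is an idempotent comonad on $\C$ which preserves $\lambda$-directed unions. Call $I\subseteq I'$ a left map if $I'=I$ or $I'=QI'$, and a right map if $QI'\subseteq I$. These classes form an orthogonal factorisation system, with factorisations $I\subseteq I\cup QI'\subseteq I'$, and hence a $\lambda$-accessible \awfs.

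The vertical arrows of any generating double category lift against the right maps, and so are left maps. The only left maps between principal down-sets are identities. If these generated, every map would be a right map; but $\{0\}\subseteq P$ is not.
\end{Ex}

\section{Fibrant generation}\label{sec:fib}

Let $\C$ be a presheaf category and $J$ a set of non-invertible monomorphisms $j\colon A_j\subset B_j$. An element of $B_j$ is \emph{interior} if it is not in $A_j$, and $B_j'\subseteq B_j$ denotes the subpresheaf generated by the interior elements. We say that \emph{the measurable cardinals are bounded} if some cardinal exceeds them all.

\begin{Thm}\label{thm:fibrant}
The \awfs cofibrantly generated by $J$ is fibrantly generated by a small double category if and only if either $B_j'=B_j$ for every $j\in J$, or the measurable cardinals are bounded.
\end{Thm}

\begin{Cor}
The \awfs on simplicial sets generated by the horn inclusions, and that generated by the boundary inclusions, are fibrantly generated by small double categories. The \awfs on $\Set$ generated by an injection $1\to2$ is so if and only if the measurable cardinals are bounded.\qed
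\end{Cor}

By the dual of Theorem~\ref{thm:main}, we must decide whether the category of coalgebras has a small \emph{copresentation} over $\K=\C^\two$. This is defined like a presentation, using cooperations $\K(Z,a)\to\K(Z,b)$ and postcomposition. We first describe the coalgebras, and then give a criterion for having a copresentation.

\subsection{Cell complexes}
Fix an infinite regular $\lambda$ exceeding the number of elements of each $A_j$. A \emph{cell complex} is a monomorphism $f\colon X\to Y$ together with a set of \emph{cells} $(j,v\colon B_j\to Y)$, subject to two conditions. First, the assignment sending a cell $(j,v)$ and an interior $b\in B_j$ to $v(b)$ is a bijection onto the elements of $Y$ outside $X$. Second, the cells are attached in a well-founded way, so that the equations
\[
\rk x=0\quad(x\in X),\qquad\rk v(b)=\Bigl(\sup_{a\in A_j}\rk v(a)\Bigr)+1\quad(b\text{ interior})
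\]
define an ordinal \emph{rank} on the elements of $Y$. All ranks are less than $\lambda$. For $\alpha\geq1$, the elements of rank less than $\alpha$ form a subpresheaf $Y_\alpha$, and $Y_{\alpha+1}$ is the pushout which attaches the cells of rank $\alpha$ to $Y_\alpha$.

A map of complexes is a square $(h,k)$ such that $(j,kv)$ is a cell whenever $(j,v)$ is. Such maps preserve rank. Complexes compose by taking the union of their cells, and so form a double category $\Cell$. The following is the analogue for presheaves of Athorne's result~\cite{Ath} for spaces.

\begin{Lemma}\label{lem:cell}
The \awfs generated by $J$ has $\DCoalg\cong\Cell$.
\end{Lemma}
\begin{proof}
We verify the hypotheses of (B). The squares $(1,f)$ are maps of complexes, since identities have no cells. If two parallel maps of complexes agree on one interior element of a cell, then they send it to the same cell, and so agree on all of it. It follows that their equaliser in $\C^\two$ is a complex in a unique way making the inclusion a map of complexes, and that it is their equaliser as such. So the forgetful functor strictly creates equalisers.

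To construct a right adjoint at $g\colon C\to D$, let $C_0=C$. Form $C_{\alpha+1}\to D$ by attaching a cell to $C_\alpha$ for each square $j\to(C_\alpha\to D)$ whose top map factors through no earlier stage, and take unions at limits. The cells of $C\to C_\lambda$ then correspond bijectively to the squares $j\to(C_\lambda\to D)$. Given a complex $f$ and a square $(u,w)\colon f\to g$, a map of complexes $(u,k)\colon f\to(C\to C_\lambda)$ over it must send each cell $(j,v)$ to the cell corresponding to $(kv|_{A_j},wv)$. This defines a unique $k$, by recursion on rank.

So $\Cell\cong\DCoalg$ for some \awfs, and by (A) it remains to identify $\Cell$-lifting operations with choices of liftings against $J$. Each $j$ is a complex with one cell, so the former restrict to the latter. A complex $f\colon X\to Y$ is the composite of complexes $X\to Y_\alpha\to Y$, and a cell $(j,v)$ of rank $\alpha$ is a map of complexes $j\to(Y_\alpha\to Y)$. Any $\Cell$-lifting operation therefore satisfies
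\[
\varphi_f(u,w)\cdot v=\varphi_j(\varphi_f(u,w)\cdot v|_{A_j},\,wv).
\]
Conversely, given the $\varphi_j$, this recursion defines fillers $\varphi_f$. By induction on rank, they are natural, satisfy~\eqref{eq:vert}, and are preserved by squares which preserve the $\varphi_j$.
\end{proof}

\subsection{Unary structures}
Let $\K$ be a presheaf category. Write $|Z|$ for the set of all elements of $Z\in\K$; the \emph{sort} of an element is the object of the indexing category at which it lives. Each arrow of that category gives a \emph{restriction} $|Z|\to|Z|$, which acts as the identity on elements of irrelevant sorts.

Fix a set $\Lambda$ of \emph{labels}, each with a sort, and a set of symbols $\pi$. A \emph{unary structure} on $Z$ consists of a sort-preserving function $\ell\colon|Z|\to\Lambda$ and a function $\pi\colon|Z|\to|Z|$ for each symbol. Maps of unary structures are maps of $\K$ preserving these. A \emph{word} is a finite composite of restrictions and symbols. A \emph{unary axiom} has one of the forms
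\[
\ell(z)=t\ \Rightarrow\ w(z)=w'(z)\qquad\text{or}\qquad\ell(z)=t\ \Rightarrow\ \ell(w(z))\in\Lambda',
\]
where $t\in\Lambda$, $\Lambda'\subseteq\Lambda$, and $w,w'$ are words.

\begin{Lemma}\label{lem:unary}
The category of models of a set of unary axioms has a small copresentation over $\K$ if either the axioms force every $\pi$ to be an involution, or the measurable cardinals are bounded.
\end{Lemma}
\begin{proof}
Choose an infinite set $n$ containing $\Lambda$, the sorts, and two elements $0,1$. In the second case, take $|n|$ larger than every measurable cardinal. The cocontinuous functor $|{-}|\colon\K\to\Set$ has a right adjoint $H$, so $\K(Z,Hn)\cong n^{|Z|}$. By the Yoneda lemma, any function $n^{|Z|}\to m^{|Z|}$ which is natural in $Z\in\K$ is a term. This covers postcomposition with functions $n\to m$, precomposition with restrictions, and the operation with constant value the sort function.

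Take a cooperation $P\colon n^{|Z|}\to(\Lambda\times n)^{|Z|}$. Impose the equations that the second component of $P\chi$ is $\chi$, and that its first component is unchanged when $\chi$ is replaced by the constant $0$. Then $P\chi=\langle\ell,\chi\rangle$ for a unique function $\ell\colon|Z|\to\Lambda$.

For each symbol $\pi$, take a cooperation $\Pi\colon n^{|Z|}\to n^{|Z|}$ commuting with postcomposition by every function $n\to n$. In the first case, impose also $\Pi\Pi=1$. We claim that $\Pi\chi=\chi\pi$ for a unique function $\pi$. The argument is essentially Isbell's~\cite{Isb}; see also~\cite{Lei}.

Since $n\cong n\times n$, the function $\Pi$ commutes with every pointwise binary operation on $n$. It therefore restricts to a Boolean endomorphism of $\{0,1\}^{|Z|}$, which amounts to an ultrafilter $\mathcal U_z$ on $|Z|$ for each $z\in|Z|$. Postcomposing with characteristic functions of points shows that $\chi$ takes the value $(\Pi\chi)(z)$ on a member of $\mathcal U_z$. Hence $\mathcal U_z$ is $|n|^+$-complete. In the second case it is thus principal, since the degree of completeness of a non-principal, countably complete ultrafilter is measurable. In the first case the Boolean endomorphism is invertible, and so induced by a permutation; again each $\mathcal U_z$ is principal. This proves the claim.

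Now $\chi\mapsto\chi w$ is a term for each word $w$. Let $q_t(t',m)$ be $m$ if $t'=t$, and $0$ otherwise. An axiom of the first form is then the equation $q_t\langle\ell,\chi w\rangle=q_t\langle\ell,\chi w'\rangle$. An axiom of the second form is $q\langle\ell,\ell w\rangle=0$ for a suitable $q\colon\Lambda\times n\to n$, where $\ell w$ is viewed as taking values in $n$. Preservation of sorts by $\ell$ is expressed in the same way. Finally, since functions into $n$ separate points, a map of $\K$ commutes with $P$ and the $\Pi$'s just when it preserves $\ell$ and the $\pi$'s.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibrant}}
\begin{proof}[Sufficiency]
We describe cell complexes $f\colon X\to Y$ as unary structures on objects of the presheaf category $\K=\C^\two$. Here $|f|=|X|+|Y|$, and the components of $f$ are among the restrictions.

Label the elements of $X(c)$ by $\mathrm{dom}_c$, and their images in $Y(c)$ by $\mathrm{old}_c$. Label an interior element $v(b)$ of a cell $(j,v)$ by $(j,b,\rho)$, where $\rho\colon|A_j|\to\lambda$ is given by $\rho(a)=\rk v(a)$. We say that $\mathrm{old}_c$ has rank $0$, and that $(j,b,\rho)$ has rank $(\sup\rho)+1$.

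Choose an interior $b_j\in B_j$ for each $j$, and consider the following functions on $|f|$. Each of them fixes all elements not mentioned.
\begin{itemize}
\item $\tau$ exchanges $x$ and $f(x)$, for each element $x$ of $X$.
\item For interior $b\in B_j$, the function $\sigma_{j,b}$ exchanges $v(b_j)$ and $v(b)$ in each cell $(j,v)$.
\item For $d\in B_j\setminus B_j'$, the function $\pi_{j,d}$ sends $v(b_j)$ to $v(d)$ in each cell $(j,v)$.
\end{itemize}
For each $d\in B_j$ we fix a word $w_{j,d}$ sending $v(b_j)$ to $v(d)$. It is $\sigma_{j,d}$ if $d$ is interior; some $\sigma_{j,b}$ followed by a restriction if $d$ is any other element of $B_j'$; and $\pi_{j,d}$ otherwise. The following properties hold, and are expressible by unary axioms.
\begin{enumerate}[(1)]
\item $\tau$ is an involution which agrees with $f$ on $X$, exchanges the labels $\mathrm{dom}_c$ and $\mathrm{old}_c$, and fixes the elements with other labels.
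\item $\sigma_{j,b}$ is an involution which exchanges the labels $(j,b_j,\rho)$ and $(j,b,\rho)$, and fixes the elements with other labels; and $\sigma_{j,b_j}=1$.
\item $\pi_{j,d}$ fixes each element whose label is not of the form $(j,b_j,\rho)$.
\item If $z$ has label $(j,b_j,\rho)$, then $v_z\colon d\mapsto w_{j,d}(z)$ is a map $B_j\to Y$, and the label of $v_z(a)$ has rank $\rho(a)$ for each $a\in A_j$.
\end{enumerate}

Conversely, take any model of these axioms. By (1), $f$ maps $X$ bijectively onto the old elements. By (2), every other element of $Y$ is $v_z(b)$ for a unique $z$ and a unique interior $b$. By (4), the $v_z$ are the cells of a complex whose ranks are those of the labels. This is the unique complex inducing the given unary structure. A square preserves labels and functions just when it preserves cells, so the category of models is isomorphic to that of cell complexes.

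If $B_j'=B_j$ for all $j$, there are no symbols $\pi_{j,d}$, and all the functions are involutions. So under either hypothesis of the theorem, Lemmas~\ref{lem:cell} and~\ref{lem:unary} give a small copresentation of the category of coalgebras. Now apply the dual of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Necessity]
Suppose that the measurable cardinals are unbounded, and that some $j\colon A\subset B$ in $J$ has $B'\neq B$. For a cardinal $\kappa\geq2$, let $Y^\kappa$ consist of $\kappa$ copies of $B$ glued along $B'$, with injections $v_p\colon B\to Y^\kappa$. Let $f^\kappa\colon X^\kappa\subset Y^\kappa$ be the union of the copies of $A$. The elements outside $X^\kappa$ are the interior elements of $B$, which all the copies share. So each $p<\kappa$ gives a coalgebra structure $s_p\colon f^\kappa\to Lf^\kappa$, with the single cell $(j,v_p)$.

Let $\A\subseteq\C^\two$ be any small full subcategory containing $f^2$. By the duals of Lemma~\ref{lem:pres} and Theorem~\ref{thm:main}, it suffices to find an $\A$-coalgebra which comes from no $\mathsf L$-coalgebra. Choose a measurable $\kappa$ exceeding the size of $\C^\two(j,a)$ for all $a\in\A$, and a non-principal $\kappa$-complete ultrafilter on $\kappa$. Write $f=f^\kappa$.

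For $x=(x_0,x_1)\colon f\to a$ with $a\in\A$, the map of complexes $L(x)s_p\colon f\to La$ depends on $p$ only through the square $(x_0v_p|_A,x_1v_p)\colon j\to a$. It therefore takes a single value $x^\sharp$ for almost all $p$. Each instance of the duals of~\eqref{eq:rel} involves at most two values of $(-)^\sharp$, and holds for every $s_p$. So we have an $\A$-coalgebra structure on $f$.

Suppose that it comes from a coalgebra structure $s$. Take an element $y$ of $Y^\kappa$ outside $X^\kappa$, and let $(j',v)$ be the cell of $s$ to which it is interior. Whenever $L(x)s=L(x)s_p$, this map sends $(j',v)$ and $(j,v_p)$ to cells of $La$ which share an interior element, and hence coincide. So $j'=j$, and on composing with $Ra$ we find that, for each $x$,
\begin{equation}\label{eq:ae}
x_1v=x_1v_p\quad\text{for almost all }p.
\end{equation}
Choose $d\in B\setminus B'$, and $p_0$ such that $v(d)$ lies in the $p_0$th copy of $B$. Let $x\colon f\to f^2$ send this copy to the first copy, and all others to the second. Then $x_1v(d)$ lies in the first copy, while $x_1v_p(d)$ does not for any $p\neq p_0$. This contradicts~\eqref{eq:ae}.
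\end{proof}

\end{document}
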